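\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor*}{Corollary}
\newtheorem*{corA}{Corollary A'}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The number of multiply connected Fatou components]{On the number of multiply connected Fatou components of meromorphic functions}
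\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10, 30D05}

\begin{abstract}
We prove that a transcendental meromorphic map has at least as many weakly repelling fixed points as grand orbits of multiply connected Fatou components, provided that the grand orbits of Herman rings of period greater than one are not counted. The fixed points lie in distinct bounded components of the Julia set. The bound is attained, and the proviso is necessary: a map with a single weakly repelling fixed point can have arbitrarily many cycles of Herman rings. We also show that if there are only finitely many weakly repelling fixed points, then every wandering domain is eventually simply connected and every Baker domain has a simply connected absorbing domain.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:\C\to\clC$ be a transcendental meromorphic map, possibly entire. Its \emph{Fatou set} $F(f)$ is the largest open set on which the iterates $f^n$ are defined and form a normal family. The \emph{Julia set} $J(f)=\clC\setminus F(f)$ is compact and contains $\infty$. It is disconnected precisely when some component of $F(f)$ is multiply connected. For a Fatou component $U$ we write $U_n$ for the component containing $f^n(U)$. Two components $U,U'$ are in the same \emph{grand orbit} if $U_n=U'_k$ for some $n,k$. A component is \emph{wandering} if all the $U_n$ are distinct. Otherwise it is eventually mapped to a cycle of attracting basins, parabolic basins, Baker domains, Siegel discs or Herman rings. See \cite{berg} for these facts.

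A fixed point $z_0$ is \emph{weakly repelling} if $|f'(z_0)|>1$ or $f'(z_0)=1$. Shishikura \cite{shi} showed that a rational map with disconnected Julia set has two such points in different components of the Julia set. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk}, completing work of Bergweiler and Terglane \cite{bt} and of Fagella, Jarque and Taix\'es \cite{fjt}, proved that a transcendental meromorphic map with disconnected Julia set has at least one. A shorter proof for Newton maps was later given in \cite{unified}.

The conclusion of these theorems does not depend on how many Fatou components are multiply connected. In this paper we show that different grand orbits require different fixed points. Define $w(f),m(f)\in\{0,1,\ldots,\infty\}$ as follows:
\begin{itemize}
\item $w(f)$ is the number of bounded components of $J(f)$ which contain a weakly repelling fixed point;
\item $m(f)$ is the number of grand orbits which contain a multiply connected Fatou component, but no Herman ring of period greater than one.
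\end{itemize}

\begin{mainthm}
For every transcendental meromorphic map $f$ we have
\[
m(f)\le w(f).
\]
In particular, $f$ has at least $m(f)$ weakly repelling fixed points.
\end{mainthm}

A cycle of Herman rings of any period forces one weakly repelling fixed point, by \cite[Theorem~C]{bfjk}. Hence a map with disconnected Julia set has at least $\max\{1,m(f)\}$ of them. Theorem~C below shows that this bound is optimal.

Consider Newton's method $N_g(z)=z-g(z)/g'(z)$ for a meromorphic function $g$. Its weakly repelling fixed points in $\C$ are exactly the poles of $g$. So we obtain the following corollary, whose case $q=0$ was proved in \cite{bfjk}.

\begin{cor*}
If $g$ has $q$ distinct poles and $N_g$ is transcendental, then $m(N_g)\le q$. In particular, at most $q$ zeros of $g$ have a multiply connected immediate basin.
\end{cor*}

To prove the Main Theorem we may assume $w(f)<\infty$. The first step is to show that this assumption alone restricts the topology of wandering and Baker domains.

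\begin{thmA}[\bf Continua in wandering and Baker domains]
Let $f$ be a transcendental meromorphic map with $w(f)<\infty$, and let $X$ be a continuum in a wandering domain or a Baker domain of $f$. Then for all large $n$, the set $f^n(X)$ does not separate $J(f)$.
\end{thmA}

In general, a Baker domain need not have a simply connected absorbing domain \cite{absorbing,konig}. Theorem~A and a criterion of K\"onig (Theorem~\ref{thm:konig}) give the following.

\begin{corA}
If $w(f)<\infty$, then every Baker domain of $f$ has a simply connected absorbing domain for its first return map.
\end{corA}

For wandering domains, Theorem~A and the counting argument behind the Main Theorem yield a stronger conclusion.

\begin{thmB}
Let $U$ be a wandering domain of a transcendental meromorphic map $f$. If $U_n$ is multiply connected for infinitely many $n$, then $w(f)=\infty$. In particular, $f$ has infinitely many weakly repelling fixed points.
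\end{thmB}

The last assertion was known for entire maps \cite{bt} and, by results of Qiu and Wu \cite{qw} and of Rippon and Stallard \cite{rs}, for maps with finitely many poles. In those cases the domains $U_n$ eventually surround the origin and tend to infinity. With infinitely many poles this need not happen (see \cite{rs}).

Our last result shows that the Main Theorem is sharp, and that it is false if all Herman rings are counted.

\begin{thmC}
Let $q,n\ge1$. Among transcendental meromorphic maps with exactly $q$ weakly repelling fixed points there exist:
\begin{itemize}
\item[$(a)$] a map with $q$ multiply connected invariant attracting basins,
\item[$(b)$] a map $f$ with $m(f)=q$ which has, in addition, at least $n$ cycles of Herman rings of period greater than one.
\end{itemize}
\end{thmC}

Thus the number of cycles of Herman rings admits no bound in terms of $w(f)$. We do not decide whether it can be infinite when $w(f)$ is finite.

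Section~\ref{sec:tools} collects notation and known results. In Section~\ref{sec:domains} we give three criteria for a domain to contain a weakly repelling fixed point. They rest on the surgery of \cite{shi}, which we perform along several curves at once, allowing orbits to return to these curves. Theorem~A is proved in Section~\ref{sec:A}, the Main Theorem and Theorem~B in Section~\ref{sec:main}, and Theorem~C in Section~\ref{sec:C}.

\section{Background and tools}\label{sec:tools}

Until Section~\ref{sec:C}, $f$ is a transcendental meromorphic map. We write $\D(z,r)$ for Euclidean discs, $\D=\D(0,1)$, $\diam$ for spherical diameter and $\varrho_U$ for the hyperbolic distance in $U$. An \emph{analytic disc} is a domain in $\clC$ bounded by an analytic Jordan curve.

\subsection{Continua and their images}\label{subsec:continua}

For a continuum $X\subset\C$, let $\ext(X)$ be the component of $\clC\setminus X$ containing $\infty$, and let $K(X)=\clC\setminus\ext(X)$. The other components of $\clC\setminus X$ are the \emph{holes} of $X$, and $X$ \emph{surrounds} their subsets. For any set $Y\subset\C$, let $K(Y)$ be the union of the sets $K(X)$ over all continua $X\subset Y$. If $Y$ is a domain, then $K(Y)$ is a simply connected domain.

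A continuum $X\subset F(f)$ is \emph{essential} if $K(X)$ meets $J(f)$. A Fatou component is multiply connected if and only if it contains an essential continuum.

If $P\subset\C$ is bounded and open, then a connected set disjoint from $f(\bd P)$ is either contained in $f(P)$ or disjoint from it. Hence, for a continuum $X\subset F(f)$,
\begin{align}
&f(K(X))\subset K(f(X)) &&\text{if $K(X)$ contains no pole,}\label{eq:nopole}\\
&f(Q)\supset\ext(f(X)) &&\text{if $Q$ is a hole of $X$ containing a pole.}\label{eq:pole}
\end{align}

Let $\mathcal L$ be a finite family of disjoint non-degenerate continua. Call the components of $\clC\setminus\bigcup\mathcal L$ \emph{regions}, and join a region $P$ to a member $L\in\mathcal L$ by an edge if $\bd P$ meets $L$. By standard plane topology, the resulting graph is a tree. For each vertex $x$, every component of $\clC\setminus x$ contains exactly one neighbour of $x$. We call these components the \emph{branches} at $x$. If $x,y$ are neighbours, then the branch at $x$ containing $y$ and the branch at $y$ containing $x$ are complementary subsets of $\clC$. In particular, the complement of a branch is connected.

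\subsection{Hyperbolic neighbourhoods of an orbit}

The use of increasing radii in the next lemma is borrowed from the construction of absorbing domains in \cite{bfjk}.

\begin{lem}[\bf Thickened orbits]\label{lem:thick}
Let $X$ be a continuum in a wandering or Baker domain $U$, and set
\[
L_n=\Big\{z\in U_n:\varrho_{U_n}(z,f^n(X))\le 1-\frac1{n+2}\Big\}.
\]
Then the $L_n$ are continua, $f(L_n)\subset\inter L_{n+1}$ and $\diam L_n\to0$. Moreover, there is $C>0$ such that $\max_{L_n}|z|\le(\min_{L_n}|z|)^C$ whenever $\min_{L_n}|z|$ is large enough.
\end{lem}

\begin{proof}
The Schwarz--Pick Lemma gives the inclusion. It also shows that the hyperbolic diameters of the $L_n$ are bounded in $\clC\setminus E$, for any set $E$ of three points of $J(f)$. For $z\in X$, all limit points of $f^n(z)$ lie in $J(f)$. Taking such a limit point in $E$, and using completeness of the metric, we get $\diam L_n\to0$. If $\infty\in E$, then the hyperbolic density is comparable to $1/(|z|\log|z|)$ near $\infty$. So $\log\log|z|$ has bounded oscillation on those $L_n$ which are near $\infty$.
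\end{proof}

\subsection{Classical results}

\begin{thm}[{\bf Fatou} {\cite[Corollary 12.7]{milnor}}]\label{thm:fatou}
A rational map of degree at least two has a weakly repelling fixed point.
\end{thm}

The same is clearly true for a M\"obius map which is neither elliptic nor the identity. An isolated fixed point of a holomorphic germ is weakly repelling if and only if it is topologically repelling or its Lefschetz index is at least two. So this property is preserved by topological conjugacies.

\begin{thm}[{\bf Sullivan's Straightening Theorem}, see {\cite[Chapter 5]{bf}}]\label{thm:sullivan}
If the iterates of a quasiregular map $g:\clC\to\clC$ have uniformly bounded dilatation, then $g$ is quasiconformally conjugate to a rational map.
\end{thm}

\begin{thm}[{\bf K\"onig} \cite{konig}]\label{thm:konig}
Let $G$ be a holomorphic self-map of a hyperbolic domain $U\subset\C$, whose iterates tend to a boundary point of $U$ in $\clC$. Suppose that every closed curve in $U$ has an iterated image which is contractible in $U$. Then there is a simply connected absorbing domain $W\subset U$. That is, $G(W)\subset W$ and every compact subset of $U$ is mapped into $W$ by some iterate of $G$.
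\end{thm}

Let $\mathcal B$ be the Banach space of functions continuous on $\{9/10\le|\xi|\le10/9\}$ and holomorphic in its interior, and let $R_\theta(\xi)=e^{2\pi i\theta}\xi$.

\begin{thm}[{\bf Arnold} \cite{arnold}, see also \cite{gy,risler}]\label{thm:arnold}
Let $\theta$ be Diophantine. There is a continuous complex function $\Lambda_\theta$ on a neighbourhood of $R_\theta$ in $\mathcal B$ with the following properties. For small $t\in\C$ we have $\Lambda_\theta(e^tR_\theta)=t$. For each $G$ in the neighbourhood, $e^{-\Lambda_\theta(G)}G$ has an invariant annulus winding around $0$, on which it is conformally conjugate to $R_\theta$.
\end{thm}

\section{Domains containing weakly repelling fixed points}\label{sec:domains}

In the following proposition, condition $(c)$ says that an orbit may come back to a curve along which we cut, but only at a definitely greater height $\tau_j$.

\begin{prop}[\bf Surgery with controlled returns]\label{prop:surgery}
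Let $P\subset\C$ be a bounded domain whose boundary consists of disjoint analytic Jordan curves $\gamma_1,\ldots,\gamma_l$. Let $E_j$ be the component of $\clC\setminus P$ bounded by $\gamma_j$, and let $0\le k\le l$. Suppose that:
\begin{itemize}
\item[$(a)$] For $j\le k$, the map $f$ has no critical points on $\gamma_j$ and maps it onto the boundary of an analytic disc $D_j$. There is a neighbourhood $N_j\subset\C$ of $\gamma_j$, relative to $E_j$, with $f(N_j)\subset\ov{D_j}$.
\item[$(b)$] For $j>k$, $\gamma_j$ is an invariant curve in an invariant Herman ring. If $k=0$, then $P$ meets $J(f)$.
\item[$(c)$] There are $c>0$ and Riemann maps $\chi_j:\ov{D_j}\to\ov\D$, $j\le k$, such that $\tau_j=\Re\chi_j$ have the following property. If $x\in\ov{D_i}$, $n\ge0$, the points $x,\ldots,f^{n-1}(x)$ lie in $P$ and $f^n(x)\in N_j$, then
\[
i=j\quad\text{and}\quad \tau_j(f^{n+1}(x))\ge\tau_j(x)+3c.
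\]
\end{itemize}
Then $f$ has a weakly repelling fixed point in $P$.
\end{prop}

\begin{proof}
\emph{Step 1. We extend $f|_{\ov P}$ to a quasiregular map $g$ of $\clC$.} For $j>k$, the map $f|_{\gamma_j}$ is analytically conjugate to an irrational rotation of $\bd\D$. Extend the conjugacy to a quasiconformal map $E_j\to\ov\D$, and let $g:E_j\to E_j$ correspond to the rotation of $\ov\D$.

For $j\le k$ we construct $g:E_j\to\ov{D_j}$ such that
\begin{align}
&\tau_j\circ g\ge\tau_j\circ f-2c\quad\text{on }N_j,\label{eq:g1}\\
&\text{$g$ is holomorphic and $\tau_j\circ g>1-c$ in a neighbourhood of $E_j\setminus N_j$.}\label{eq:g2}
\end{align}
Take $s\in(1-c,1)$ so close to $1$ that $\chi_j\circ f$ is a covering from a closed annulus $A\subset N_j$, adjacent to $\gamma_j$, onto $\{s\le|\omega|\le1\}$. Take a disc $\Delta=\D(a,\delta)$ with closure in $\D\cap\{\Re\omega>1-c\}$, and put
\[
\eta(\rho e^{i\theta})=te^{i\theta}+(1-t)(a+\delta e^{i\theta}),\qquad t=\frac{\rho-s}{1-s}.
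\]
Since $|a|+\delta<1$, this is an orientation preserving diffeomorphism from $\{s\le|\omega|\le1\}$ onto $\ov\D\setminus\Delta$. It is the identity on $\bd\D$, and
\[
\Re\eta(\rho e^{i\theta})\ge\cos\theta-c\ge\rho\cos\theta-2c.
\]
Set $g=\chi_j^{-1}\circ\eta\circ\chi_j\circ f$ on $A$. Then $g$ maps the boundary of the disc $E_j\setminus A$ onto the boundary of $\chi_j^{-1}(\Delta)$ by an analytic covering of some degree $d\ge1$. Extend it to a quasiregular map between these two discs. In Riemann coordinates, take $z\mapsto z^d$ outside a thin collar contained in $N_j$, and interpolate the argument linearly across the collar. This gives \eqref{eq:g1} and \eqref{eq:g2}.

\emph{Step 2. Every $g$-orbit visits $N=N_1\cup\dots\cup N_k$ at most $1+2/c$ times.} Let $z\in E_i$, $i\le k$, and suppose that the next point $z'$ of its orbit outside $P$ belongs to $N_j$. By $(c)$ for $x=g(z)$ and by \eqref{eq:g1},
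\[
i=j\quad\text{and}\quad\tau_j(g(z'))\ge\tau_j(g(z))+c.
\]
This is impossible if $\tau_i(g(z))>1-c$. The discs $E_j$, $j>k$, are invariant. So by \eqref{eq:g2} and induction,
\begin{equation}\label{eq:safe}
\text{if $z\in E_i$ and $\tau_i(g(z))>1-c$, then $g^n(z)\notin N$ for all $n\ge1$.}
\end{equation}
Thus between two consecutive visits to $N$ an orbit stays in $P$, and the value of $\tau_j\circ g\in[-1,1]$ grows by at least $c$. This proves the claim.

\emph{Step 3. Conclusion.} The map $g$ is holomorphic outside $N$ and the discs $E_j$, $j>k$. On these discs it is quasiconformally conjugate to rotations. By Step~2 and Theorem~\ref{thm:sullivan}, $g$ is quasiconformally conjugate to a rational map $R$.

The map $R$ is neither an elliptic M\"obius map nor the identity. If $k\ge1$, this is because the interior points of $N$ are not recurrent. If $k=0$ and $\deg R=1$, then $f(P)=P$, so $P\subset F(f)$, contrary to $(b)$. By Theorem~\ref{thm:fatou}, $R$ has a weakly repelling fixed point. Let $z_0$ be the corresponding fixed point of $g$.

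The point $z_0$ is not in $E_j$ for $j>k$, where the only fixed point is the centre of a rotation. By Step~2 it is not in $N$. Suppose $z_0\in E_j\setminus N_j$ for some $j\le k$. Then by \eqref{eq:g2} and \eqref{eq:safe}, the iterates of $g$ omit $N$ near $z_0$. By Montel's Theorem, the iterates of $R$ are normal near a weakly repelling fixed point, which is impossible. Hence $z_0\in P$, where $g=f$.
\end{proof}

The next lemma is a form of \cite[Lemma~4.4]{bfjk}, which was derived there from results of Buff \cite{buff}; see also \cite{bt}. We need it for multiply connected sets, so we give a proof.

\begin{lem}[\bf A set covering itself]\label{lem:cover}
Let $P\subset\C$ be bounded and open, and let $B\supset\ov P$ be a connected subset of $\clC$ disjoint from $f(\bd P)$. If $f(z_0)\in B$ for some $z_0\in P$, then $f$ has a weakly repelling fixed point in $P$.
\end{lem}

\begin{proof}
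The compact set $\ov P\cup\{f(z_0)\}$ lies in one component of $\clC\setminus f(\bd P)$. So it lies in a domain $W$ with $\ov W\cap f(\bd P)=\emptyset$, bounded by finitely many disjoint analytic Jordan curves free of critical values. Let $P'$ be the component of $f^{-1}(W)$ containing $z_0$. Then $\ov{P'}\subset P$. Apply Proposition~\ref{prop:surgery} to $P'$ with $k=l$, the discs $D_j$ being components of $\clC\setminus\ov W$. Their closures are disjoint from $\ov P$, so $(c)$ holds vacuously when $N_j\subset P$.
\end{proof}

Part $(a)$ of the following lemma is a variant of \cite[Proposition~4.7]{bfjk}. Part $(b)$ will allow us to find fixed points between two continua.

\begin{lem}[\bf Chains of disjoint continua]\label{lem:chain}
Let $L_n\subset\C$, $n\ge0$, be disjoint non-degenerate continua with $f(L_n)\subset\inter L_{n+1}$. Let $Q$ be a bounded domain which contains no weakly repelling fixed point and is disjoint from infinitely many $L_n$.
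\begin{itemize}
\item[$(a)$] If $Q$ is a hole of $L_a$, then $Q$ is disjoint from $L_{a+1}$ and from $f(Q)$.
\item[$(b)$] Let $a\ne b$ and let $Q$ be the component of $\clC\setminus(L_a\cup L_b)$ whose boundary meets both continua. Then $f(Q)$ is disjoint from one of the two components of $\clC\setminus Q$.
\end{itemize}
\end{lem}

\begin{proof}
In case $(a)$ put $b=a$. Every $L_n$ with $n\ne a,b$ lies in $Q$ or is disjoint from $\ov Q$. Let $\mathcal L$ consist of $L_a$, $L_b$ and their successors, for as long as these stay in $Q$. This family is finite, and we consider its tree from Subsection~\ref{subsec:continua}. If $L_n\in\mathcal L$, then $L_{n+1}\in\mathcal L$ or $L_{n+1}\cap\ov Q=\emptyset$. Hence $f(\bd P)\cap\ov P=\emptyset$ for every region $P\subset Q$. By Lemma~\ref{lem:cover} with $B=\ov P$, we get $f(\ov P)\cap\ov P=\emptyset$.

So if $x$ is a member of $\mathcal L$ or a region in $Q$, then $f(\ov x)$ lies in a single branch at $x$. Draw an arrow from $x$ to its neighbour in this branch. Let $x,y$ be neighbours which both have arrows. The sets $f(\ov x)$ and $f(\ov y)$ intersect, so they lie in the same one of the two complementary branches determined by the edge $xy$. Therefore this edge carries exactly one arrow.

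It follows that a walk along the arrows never turns back. Since $\mathcal L$ is finite, the walk must reach a region outside $Q$, and it can do so only from $L_a$ or $L_b$.

In case $(a)$, a walk from $L_a$ into $Q$ could never return to $L_a$. So the arrow at $L_a$ does not point into $Q$, that is, $L_{a+1}\cap Q=\emptyset$. Then $Q$ is itself a region, and $f(Q)\cap Q=\emptyset$.

In case $(b)$, let $L_a=x_0,x_1,\ldots,x_s=L_b$ be the path between the two continua. Its $s$ edges carry $s$ arrows, and at most $s-1$ of them start at $x_1,\ldots,x_{s-1}$. So one of the ends, say $L_a$, points into $Q$. The walk from $L_a$ must pass through $L_b$, so $x_j$ points to $x_{j+1}$ for all $j<s$. Let $C_a$ be the component of $\clC\setminus Q$ containing $L_a$. We show that $f(Q)\cap C_a=\emptyset$.

Fix $0<j<s$, and let $B$ be the complement of the branch at $x_j$ containing $x_{j+1}$. Then $B$ is connected, contains $C_a$ and is disjoint from $f(\ov{x_j})$. Let $S$ be a branch at $x_j$ containing neither $x_{j-1}$ nor $x_{j+1}$. Then $S\subset Q$, $\ov S\subset B$ and $\bd S\subset\ov{x_j}$. Lemma~\ref{lem:cover} applied to $\inter S$ shows that $f(S)\cap B=\emptyset$. The sets $x_j$, $0<j<s$, and the branches $S$ of this kind cover $Q$, which ends the proof.
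\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Assume $w(f)<\infty$. Let $X$ be a continuum in a wandering or Baker domain $U$, and let $L_n$ be as in Lemma~\ref{lem:thick}. If $U$ is wandering, set $Y_n=L_n$. If $U$ is a Baker domain of period $p$, first enlarge $X$ so that it meets $f^p(X)$, and set
\[
Y_n=\bigcup_{k\ge0}L_{n+kp}.
\]
In both cases $Y_n\subset U_n$ is connected, $f(Y_n)\subset\inter Y_{n+1}$ and $\diam Y_n\to0$. In the Baker case we write $\zeta_n\in\clC$ for the limit of $f^{kp}$ on $U_n$. It depends only on $n$ modulo $p$, and $Y_n\cup\{\zeta_n\}$ is a continuum. All congruences below are modulo $p$.

Theorem~A is contained in the following statement.

\begin{prop}[\bf Filled orbits]\label{prop:filled}
We have $\diam K(Y_n)\to0$, and $K(Y_n)\subset F(f)$ for all large $n$.
\end{prop}

\begin{proof}
Choose $r$ such that $\D(0,r)$ contains the components of $J(f)$ counted by $w(f)$. If $X'\subset F(f)$ is a continuum, then every component of $J(f)$ meeting $K(X')$ is bounded. Hence
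\begin{equation}\label{eq:far}
K(X')\setminus\D(0,r)\text{ contains no weakly repelling fixed point.}
\end{equation}

\emph{Step 1. The diameters tend to zero.} Suppose not, and let $R_n=\inf_{Y_n}|z|$. For a continuum $X'\subset Y_n$, the set $K(X')$ lies in the convex hull of $X'$, and it either contains $\D(0,R_n)$ or is disjoint from it. As $\diam Y_n\to0$, there is a subsequence along which $R_n\to\infty$ and $Y_n$ contains a continuum surrounding $\D(0,R_n)$.

\emph{Case $1$: $U$ is wandering.} Fix $a$ in this subsequence with $R_a>r$. For large $b$ in the subsequence, let $Q_b$ be the domain between $L_a$ and $L_b$. It contains $\D(0,R_b)\setminus K(L_a)$. By \eqref{eq:far}, Lemma~\ref{lem:chain}$(b)$ applies to $Q_b$.

If $f(Q_b)\cap K(L_a)=\emptyset$ for infinitely many $b$, then $f$ omits $\D(0,r)$ near $\infty$, which is impossible. So $f(Q_b)\subset K(L_b)$ for all large $b$. Then $f$ has no poles near $\infty$, and by Lemma~\ref{lem:thick} we have $|f(z)|\le R_b^C$ for $|z|=R_b/2$. By Cauchy's estimates, $\infty$ is not an essential singularity, a contradiction.

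\emph{Case $2$: $U$ is a Baker domain.} Since $Y_{n+p}\subset Y_n$, there is $j$ with $\zeta_j=\infty$ such that each $Y_n$, $n\equiv j$, contains continua surrounding arbitrarily large discs. For these $n$, the set $Y_n$ is closed in $\C$, and every component of $\C\setminus Y_n$ is surrounded by a continuum in $F(f)$.

Fix $o\in\C$ which has infinitely many preimages and differs from all the $\zeta_n$. For large $n\equiv j$, let $H_n$ be the component of $\C\setminus Y_n$ containing $o$. These bounded domains increase and exhaust $\C$. So we can find a preimage $z$ of $o$ and an arbitrarily large $n\equiv j$ with $z\in H_{n+p}\setminus H_n$. As $o\notin Y_{n+1}$, the point $z$ lies in a component $\Omega\ne H_n$ of $\C\setminus Y_n$. We have $\Omega\subset H_{n+p}\setminus\D(0,R_n)$.

If $p=1$, put $B=\ov{H_{n+1}}$. This set is disjoint from $f(\bd\Omega)\subset\inter Y_{n+1}$. If $p>1$, then $Y_{n+1}$ is connected and disjoint from $Y_n$. So it is bounded and $\zeta_{j+1}\ne\infty$. In this case let $B$ be the complement of a fixed small disc around $\zeta_{j+1}$ not containing $o$. In both cases, for large $n$, Lemma~\ref{lem:cover} gives a weakly repelling fixed point in $\Omega$. This contradicts \eqref{eq:far}.

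\emph{Step 2. For large $n$, the set $K(Y_n)$ contains no pole.} Suppose that infinitely many of these sets contain poles. By \eqref{eq:pole}, the image of such a set contains $\clC\setminus K(Y_{n+1})$. By Step~1 and the uniform continuity of $f$ on bounded sets, the sets $K(Y_n)$ containing poles tend to $\infty$.

\emph{Case $1$: $U$ is wandering.} Let $n$ be large and let $Q$ be a hole of $L_n$ containing a pole. By \eqref{eq:far} and Lemma~\ref{lem:chain}$(a)$, the set $Q$ is disjoint from $L_{n+1}$ and from $f(Q)\supset\ext(L_{n+1})$. So $Q$ lies in a hole of $L_{n+1}$, which again contains a pole. By induction, $Q\subset K(L_k)$ for all $k\ge n$. This contradicts Step~1.

\emph{Case $2$: $U$ is a Baker domain.} There is $j$ with $\zeta_j=\infty$ such that $K(Y_n)$ contains a pole for all $n\equiv j$. These sets decrease and tend to $\infty$. So for some arbitrarily large $n\equiv j$ there is a pole $z\in K(Y_n)\setminus K(Y_{n+p})$. Let $\Omega$ be the component of $\C\setminus Y_n$ containing $z$. It is surrounded by a continuum in $Y_n$, so it is bounded and close to $\infty$. Its boundary is connected, because $Y_n\cup\{\infty\}$ is a continuum. We choose a connected set $B\supset\ov\Omega\cup\{\infty\}$ disjoint from $f(\bd\Omega)$, as follows.
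\begin{itemize}
\item If $\zeta_{j+1}\ne\infty$, let $B$ be the complement of a fixed small disc around $\zeta_{j+1}$.
\item If $p>1$ and $\zeta_{j+1}=\infty$, then $Y_{n+1}$ is connected, unbounded and disjoint from $Y_n$. So it misses $\ov\Omega$. Let $B=\ov\Omega\cup Y_n\cup\{\infty\}$.
\item If $p=1$, then $f(\bd\Omega)\subset\inter Y_{n+1}\subset\inter Y_n$ is disjoint from $\ov\Omega$. It does not surround $z$, since $z\notin K(Y_{n+1})$. Let $B=\ext(f(\bd\Omega))$.
\end{itemize}
As $f(z)=\infty$, Lemma~\ref{lem:cover} again contradicts \eqref{eq:far}.

\emph{Step 3. Conclusion.} Let $n$ be large and let $X'\subset Y_n$ be a continuum. By Step~2 and \eqref{eq:nopole}, all iterates are defined on $K(X')$, and $f^k(K(X'))\subset K(Y_{n+k})$. By Step~1 they form a normal family in the holes of $X'$. Hence $K(X')\subset F(f)$.
\end{proof}

If $\gamma$ is a closed curve in $U$ and $K(f^n(\gamma))\subset F(f)$, then $f^n(\gamma)$ is contractible in $U_n$. So Corollary~A' follows from Theorem~\ref{thm:konig}.

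\section{Proofs of the Main Theorem and Theorem B}\label{sec:main}

As in \cite{shi}, we look for multiply connected preimages of discs. We then cut the plane along many such preimages at once, and find a fixed point in each of the resulting pieces. In this section closures and boundaries are taken in $\C$.

\begin{defn*}[\bf Folds]
Let $D$ be an analytic disc compactly contained in $F(f)$, with no critical values on $\bd D$. If a component $V$ of $f^{-1}(D)$ contains an essential continuum, we call $(V,D)$ a \emph{fold}, lying in the Fatou component which contains $V$.

A finite family of folds $(V_j,D_j)$ is \emph{admissible} if there are $c>0$, Riemann maps $\chi_j:\ov{D_j}\to\ov\D$ and neighbourhoods $N_j$ of $\bd V_j$ with the following property. If $x\in\ov{D_i}$, $n\ge0$ and $f^n(x)\in N_j\cap\ov{V_j}$, then
\[
i=j\quad\text{and}\quad\Re\chi_j(f^{n+1}(x))\ge\Re\chi_j(x)+3c.
\]
\end{defn*}

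We can always take $N_j$ inside the Fatou component containing $V_j$. So a single fold in a non-periodic component is admissible, and admissible folds from distinct grand orbits form an admissible family. Note also that
\begin{equation}\label{eq:fold}
\text{if $X$ is essential and $f(X)$ is not, then $X\subset V$ for some fold $(V,D)$.}
\end{equation}
Indeed, $K(f(X))$ is then a full continuum in $F(f)$, and we take for $D$ a suitable small neighbourhood of it.

\begin{prop}[\bf Counting]\label{prop:count}
Let $(V_1,D_1),\ldots,(V_k,D_k)$ be an admissible family of folds, and let $V_{k+1},\ldots,V_l$ be invariant Jordan curves in invariant Herman rings. If $V_1,\ldots,V_l$ lie in distinct Fatou components, then $w(f)\ge l$.
\end{prop}

\begin{proof}
For $j\le k$, the set $f^{-1}(\bd D_j)$ is a locally finite union of disjoint analytic curves. Since $V_j$ contains an essential continuum, $\clC\setminus V_j$ has a bounded component. This component is the closure of an analytic disc $H_j$, with $\bd H_j\subset\bd V_j$. For $j>k$, let $H_j$ be the hole of $V_j$. Define
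\[
P_j=H_j\setminus\bigcup\{K(\ov{V_i}):V_i\subset H_j\}.
\]
The sets $\ov{V_i}$ are disjoint and connected. So the maximal sets removed from $H_j$ are disjoint closed analytic discs in $H_j$, and $P_j$ is a domain. If $H_i$ and $H_j$ intersect and $i\ne j$, then one contains the other, say $H_i\subset H_j$. In that case $V_i\subset H_j$ and $H_i\subset K(\ov{V_i})$. Hence $P_1,\ldots,P_l$ are disjoint.

Each boundary curve of $P_j$ is one of the invariant curves, or a component of some $\bd V_i$, $i\le k$, with $V_i$ on the side opposite to $P_j$. Different curves have different indices $i$. Moreover, $P_j$ meets $J(f)$. This is clear if its boundary meets two Fatou components. Otherwise $P_j=H_j$, which contains a pole if $j\le k$, and a boundary component of the Herman ring if $j>k$.

By admissibility, Proposition~\ref{prop:surgery} gives a weakly repelling fixed point in each $P_j$. Since $\bd P_j\subset F(f)$, the component of $J(f)$ containing this point lies in $P_j$.
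\end{proof}

\begin{lem}[\bf Folds in periodic components]\label{lem:periodic}
Suppose $w(f)<\infty$. Let $U$ be a multiply connected component in a cycle of attracting basins, parabolic basins or Baker domains. Then some component of this cycle contains an admissible fold.
\end{lem}

\begin{proof}
Let $p$ be the period. Take a domain $O$, compactly contained in $U$, which contains an essential continuum and meets $f^p(O)$. The sets
\[
O_n=\bigcup_{k\ge0}f^{n+kp}(O)
\]
are domains, with $f(O_n)=O_{n+1}$ and $O_{n+p}\subset O_n$. We have $\diam K(O_n)\to0$ and $K(O_n)\subset F(f)$ for large $n$. For Baker domains this follows from Proposition~\ref{prop:filled} with $X=\ov O$. In the other cases, $O_n$ eventually lies in an arbitrarily small disc or attracting petal contained in $F(f)$.

Let $n\ge0$ be the largest index for which $O_n$ contains an essential continuum $X$. Then $A=K(O_{n+1})$ is a simply connected subdomain of $U_{n+1}$ containing $f(X)$. By \eqref{eq:nopole}, the map $G=f^p|_A$ satisfies
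\[
G^k(A)\subset K(O_{n+1+kp})\subset A.
\]
The diameters of these sets tend to zero, so $G$ is not an automorphism of $A$.

We will choose $D$ compactly contained in $A$, with $f(X)\subset D$ and no critical values on $\bd D$. Then $V$ will be the component of $f^{-1}(D)$ containing $X$. Note that if $x\in\ov D$ and $f^s(x)\in U_n$, then $f^{s+1}(x)=G^k(x)$ for some $k\ge1$.

Suppose that $G$ has a fixed point. Identify $A$ with $\D$ so that $G(0)=0$, and let $D$ be a round disc centred at $0$. By the Schwarz Lemma, all the sets $G^k(\ov D)$, $k\ge1$, lie in one compact set $D'\subset D$. So the orbit of $\ov D$ misses the neighbourhood $U_n\setminus f^{-1}(D')$ of $\bd V$, and the fold is admissible.

Suppose that $G$ has no fixed point. By Wolff's Theorem, we can identify $A$ with the right half-plane so that $\Re G(\omega)\ge\Re\omega$. The inequality is strict everywhere, since otherwise $G$ would be a vertical translation. Let $D$ be a round disc in the half-plane. There is $c'>0$ such that
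\[
\Re G^k(\omega)\ge\Re G(\omega)\ge\Re\omega+c'\qquad\text{for }\omega\in\ov D,\ k\ge1.
\]
So the fold is admissible, with $\chi$ the affine map from $D$ onto $\D$ having positive derivative.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume $w(f)<\infty$. By Proposition~\ref{prop:count}, it is enough to show that every grand orbit counted by $m(f)$ contains an invariant Herman ring or an admissible fold.

Suppose that the grand orbit contains a multiply connected periodic component. This is either an invariant Herman ring, or Lemma~\ref{lem:periodic} applies to it.

Otherwise, take an essential continuum $X$ in one of the components. Then $f^n(X)$ is not essential for large $n$. For a wandering domain this is Theorem~A, and in the remaining case $f^n(X)$ lands in a cycle of simply connected components. Apply \eqref{eq:fold} to the last essential iterate of $X$. We obtain a fold in a multiply connected, hence non-periodic, component. This fold is admissible.
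\end{proof}

\begin{rem*}
The arguments of Sections~\ref{sec:domains} and~\ref{sec:main} also apply to a rational map of degree at least two, after moving a weakly repelling fixed point to $\infty$. Section~\ref{sec:A} is not needed, as there are no wandering or Baker domains. So for such a map, at least $m(f)+1$ components of $J(f)$ contain weakly repelling fixed points.
\end{rem*}

\begin{proof}[Proof of Theorem~{\rm B}]
Suppose $w(f)<\infty$. We pass repeatedly to last essential iterates, as in \cite{rs}, to construct folds $(V_j,D_j)$ in components $U_{n_j}$, $n_1<n_2<\cdots$, such that
\begin{equation}\label{eq:nested}
f^{n_j-n_i-1}(\ov{D_i})\subset V_j\qquad\text{for }i<j.
\end{equation}
Suppose the folds with indices $i<j$ have been chosen. Take $n$ larger than all these $n_i$, with $U_n$ multiply connected. Take an essential continuum $X\subset U_n$ containing the compact sets $f^{n-n_i-1}(\ov{D_i})$, $i<j$. By Theorem~A it has a last essential iterate. Applying \eqref{eq:fold} to this iterate, we get a fold $(V_j,D_j)$ satisfying \eqref{eq:nested}.

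The orbit of $\ov{D_i}$ does not meet $U_{n_j}$ for $j\le i$. For $j>i$, it meets $U_{n_j}$ in a compact subset of $V_j$. So every finite subfamily is admissible. Proposition~\ref{prop:count} gives $w(f)=\infty$, a contradiction.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We first define the dynamics on finitely many discs, and then approximate it without creating new fixed points.

\begin{lem}[\bf Approximation with prescribed fixed points]\label{lem:runge}
Let $Z\subset\C$ be a finite union of disjoint closed round discs. Let $h_t$ be meromorphic maps on a neighbourhood of $Z$, depending continuously on $t$ in a closed polydisc. Suppose that their fixed points in $Z$ are simple and, together with their multipliers, independent of $t$. Then there is a continuous family of transcendental meromorphic maps $f_t$ which have exactly these fixed points in $\C$, with the same multipliers. It can be chosen arbitrarily close to $h_t$ on $Z$ in the spherical metric, uniformly in $t$.
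\end{lem}

\begin{proof}
The poles of $\phi_t(z)=1/(z-h_t(z))$ are the fixed points of $h_t$, and the residue at a point of multiplier $\lambda$ is $1/(1-\lambda)$. So the sum $S$ of the principal parts in $Z$ is independent of $t$. By Runge's Theorem and a partition of unity in $t$, we can approximate $\phi_t-S$ on $Z$ by a continuous family of polynomials $p_t$. For small $\varepsilon>0$, take
\[
f_t(z)=z-\frac1{S(z)+p_t(z)+\varepsilon e^z}.\qedhere
\]
\end{proof}

Each of our models is defined on disjoint closed discs in a sphere with coordinate $u$, and has a marked point $u_*$ outside the discs. We move it to the $z$-plane by the change of coordinate $z=b+1/(u-u_*)$. With suitable constants $b$, any finite number of models can be placed on disjoint sets, and Lemma~\ref{lem:runge} applies to their union. The marked points become the essential singularity.

\subsection*{Proof of (a)}
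The polynomial $u^2-6$ has repelling fixed points $-2$ and $3$, and its Julia set is a Cantor set. Take a continuum in the basin of $\infty$ which contains $\infty$ and separates $-2$ from $3$. Its orbit avoids a small closed disc around $u_*=3$. Our model is the restriction of $u^2-6$ to the complement of the interior of this disc.

Apply Lemma~\ref{lem:runge} to $q$ copies of the model. The resulting map has exactly $2q$ fixed points, of which $q$ are repelling and $q$ are superattracting. If the approximation is close enough, then each copy of the continuum is still attracted to the fixed point which it contains. It separates a repelling point from the essential singularity. So the $q$ immediate basins are multiply connected.

\subsection*{Proof of (b)}
Fix Diophantine numbers $\theta_1,\ldots,\theta_n$ which together with $1$ are linearly independent over $\mathbb Q$, for instance square roots of distinct primes. Below, $k$ ranges over $1,\ldots,n$.

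\subsection*{Step 1. Nested annuli}
Take disjoint closed round discs $S_0,\ldots,S_n\subset\D$, with $S_0$ centred at $0$. Put $H_{3n+1}=\ov{\D(0,2)}$. For $j=3n,\ldots,1$ we choose an affine coordinate $\xi_j$ and set $H_j=\{|\xi_j|\le5\}$, as follows.
\begin{itemize}
\item If $j=3k$ or $j=3k-1$, choose $\xi_j$ with $\xi_j(H_{j+1})=\ov{\D(1/2,1/4)}$.
\item If $j=3k-2$, choose a non-constant affine map $M_j$ with $M_j(H_{j+1})\subset S_k$, and put $\xi_j=e^{2\pi i\theta_k}\,\xi_{3k}\circ M_j$.
\end{itemize}
In both cases
\begin{equation}\label{eq:H}
\ov\D\subset H_{j+1}\subset\{|\xi_j|\le3/4\};
\end{equation}
in the second case this holds because $S_k\subset H_{3k+1}$. For $j=3k$ and $j=3k-1$, define $M_j=\xi_{j-1}^{-1}\circ(1/\xi_j)$. For these $j$,
\begin{equation}\label{eq:M}
M_j(H_{j+1})\subset\{4/3\le|\xi_{j-1}|\le4\}\subset H_{j-1}\setminus\ov\D.
\end{equation}
The maps $M_j$ permute the annuli $A_j=\{9/10\le|\xi_j|\le10/9\}$ in cycles
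\[
A_{3k-1}\xrightarrow{M_{3k-1}}A_{3k-2}\xrightarrow{M_{3k-2}}A_{3k}\xrightarrow{M_{3k}}A_{3k-1}.
\]
In the coordinate $\xi_{3k-1}$, the composition of these three maps is $R_{\theta_k}$.

\subsection*{Step 2. Realizing the $M_j$ as iterates of one map}
Choose $0<\mu<1$ with $\mu H_1\subset S_0$. Define M\"obius maps $G_1(u)=\mu u$ and
\[
G_{j+1}=\begin{cases}M_j&\text{if }j=3k-2,\\ G_{j-1}\circ M_j&\text{if }j=3k-1\text{ or }j=3k.\end{cases}
\]
Put
\[
B_0=\clC\setminus\D,\qquad B_j=G_j(\{|\xi_j|\le6/5\})\quad(1\le j\le3n),\qquad B_{3n+1}=G_{3n+1}(H_{3n+1}).
\]
These closed discs are pairwise disjoint. To see this, let $C_j=G_j(H_j)\supset B_j$. By \eqref{eq:M}, we have $C_{j+1}\subset C_{j-1}\setminus B_{j-1}$ for $j=3k-1$ and $j=3k$. So the discs $C_j$, $1\le j\le 3n+1$, form the chains
\[
S_0\supset C_1\supset C_3,\qquad S_k\supset C_{3k-1}\supset C_{3k+1}\supset C_{3k+3},
\]
with the last term absent for $k=n$. Each $B_j$ is disjoint from the later members of its chain.

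Define a map $T$ on the union of the discs by
\[
T(u)=\mu u\ \text{ on }B_0,\qquad T=M_j\circ G_j^{-1}\ \text{ on }B_j\ (1\le j\le3n),\qquad T\equiv\infty\ \text{ on }B_{3n+1}.
\]
We claim that for $1\le j\le3n+1$ there is $s_j$ with
\begin{equation}\label{eq:T}
T^{s_j}=G_j\quad\text{on }H_j\setminus\ov\D,
\end{equation}
where $T$ is applied only at interior points of $B_0,\ldots,B_{j-1}$. This is clear for $j=1$. Suppose it holds for all indices up to $j$. By \eqref{eq:H}, $T^{s_j}$ maps $H_{j+1}\setminus\ov\D$ into the interior of $B_j$, so $T^{s_j+1}=M_j$ on this set. If $j=3k-2$, we are done. Otherwise, \eqref{eq:M} allows us to follow this by $T^{s_{j-1}}=G_{j-1}$. This proves the claim.

By \eqref{eq:T}, we also have $T^{s_j+1}=M_j$ on $A_j$. Hence an iterate of $T$ acts on $A_{3k-1}$ as $R_{\theta_k}$. We call it the $k$-th \emph{return map}. It uses only the interiors of $B_0,\ldots,B_{3k}$, and it uses $B_{3k}$ only in the last step.

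\subsection*{Step 3. Parameters}
For small $t=(t_1,\ldots,t_n)\in\C^n$, define
\[
T_t=\xi_{3k-1}^{-1}\circ(e^{t_k}/\xi_{3k})\circ G_{3k}^{-1}\quad\text{on }B_{3k},
\]
and $T_t=T$ on the other discs. The $k$-th return map of $T_t$, written in the coordinate $\xi_{3k-1}$, is an element of $\mathcal B$ close to $R_{\theta_k}$. Let $\lambda_k(t)$ be the value at this element of the function $\Lambda_{\theta_k}$ from Theorem~\ref{thm:arnold}.

The function $\lambda_k$ is continuous and depends only on $t_1,\ldots,t_k$. It equals $t_k$ when $t_1=\dots=t_{k-1}=0$. So choosing small radii $r_n,r_{n-1},\ldots,r_1$, in this order, we obtain
\begin{equation}\label{eq:lambda}
|\lambda_k(t)-t_k|\le r_k/2\quad\text{for all $k$ and all }t\in\Pi=\{|t_1|\le r_1,\ldots,|t_n|\le r_n\}.
\end{equation}

\subsection*{Step 4. Removing unwanted fixed points}
By \eqref{eq:H}, $T_t$ maps the discs $B_{3k-1}$, $B_{3k}$ and $B_{3n+1}$ outside $\ov\D$, so it has no fixed points there. However, each $B_{3k-2}$ covers itself. To correct this, take a small $\delta>0$ and let
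\[
\Phi(u)=\mu u+\delta u^2,\qquad \Psi(u)=\frac{-\mu-\sqrt{\mu^2+4\delta u}}{2\delta}.
\]
Here $\Psi$ is a branch of $\Phi^{-1}$, defined near $H_1\supset T(B_{3k-2})$, and $|\Psi|\ge\mu/(2\delta)>1$. Set
\[
h_t=\Phi\ \text{ on }B_0,\qquad h_t=\Psi\circ T\ \text{ on }B_{3k-2},\qquad h_t=T_t\ \text{ on the other discs}.
\]
Then $h_t$ has exactly two fixed points. They are the superattracting point $\infty$ and the repelling point $\beta=(1-\mu)/\delta$, of multiplier $2-\mu$. For small $\delta$, the point $\beta$ lies outside $H_1$.

We have $h_t^2=T$ on $B_{3k-2}$, and $\Phi(u)\to\mu u$ on bounded sets as $\delta\to0$. So for small $\delta$, suitable iterates of $h_t$ are as close as we wish to the return maps of $T_t$, uniformly on $\Pi$. Moreover, by \eqref{eq:T} for $j=3n+1$, an iterate of $h_t$ maps the circle $\sigma=\{|u|=3/2\}$ into the interior of $B_{3n+1}$, and then to $\infty$. This requires only that $\Pi$ and $\delta$ are small. Mark any point $u_*\in\D\setminus(S_0\cup\dots\cup S_n)$.

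\subsection*{Step 5. Conclusion}
Apply Lemma~\ref{lem:runge} to the model $h_t$ together with $q-1$ copies of the model from part $(a)$. The maps $f_t$ have exactly $q$ weakly repelling fixed points. Define $\tilde\lambda_k(t)$ as in Step~3, using the corresponding iterates of $f_t$. If $\delta$ is small and the approximation is close, then \eqref{eq:lambda} gives $|\tilde\lambda_k(t)-t_k|\le r_k$ on $\Pi$. So $t\mapsto t-\tilde\lambda(t)$ is a continuous self-map of $\Pi$. By Brouwer's Theorem, $\tilde\lambda(t)=0$ for some $t\in\Pi$. Let $f=f_t$.

By Theorem~\ref{thm:arnold}, each $A_{3k-1}$ contains an annulus on which an iterate of $f$ is conjugate to $R_{\theta_k}$. This annulus lies in a rotation domain. It separates the points $\beta$ and $u_*$ of the Julia set, so the domain is a Herman ring. The rational independence of $1,\theta_1,\ldots,\theta_n$ shows that these $n$ rings belong to distinct cycles.

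The circle $\sigma$ also separates $\beta$ from $u_*$, and it is attracted to the fixed point $u=\infty$. Together with the $q-1$ other models, this gives $q$ grand orbits of attracting basins which contain multiply connected components. By the Main Theorem, $m(f)=q$ and none of the Herman rings is invariant. This ends the proof of Theorem~C. \qed

\begin{thebibliography}{99}

\bibitem{arnold} V.~I. Arnold, \emph{Small denominators I. Mappings of the circle onto itself}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 21--86.

\bibitem{bfjk} K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{On the connectivity of the Julia sets of meromorphic functions}, Invent. Math. \textbf{198} (2014), 591--636. Numbering as in arXiv:1206.6667.

\bibitem{absorbing} K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Absorbing sets and Baker domains for holomorphic maps}, J. London Math. Soc. \textbf{92} (2015), 144--162.

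\bibitem{unified} K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Connectivity of Julia sets of Newton maps: a unified approach}, Rev. Mat. Iberoam. \textbf{34} (2018), 1211--1228.

\bibitem{berg} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. \textbf{29} (1993), 151--188.

\bibitem{bt} W.~Bergweiler and N.~Terglane, \emph{Weakly repelling fixpoints and the connectivity of wandering domains}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1--12.

\bibitem{bf} B.~Branner and N.~Fagella, \emph{Quasiconformal surgery in holomorphic dynamics}, Cambridge University Press, 2014.

\bibitem{buff} X.~Buff, \emph{Virtually repelling fixed points}, Publ. Mat. \textbf{47} (2003), 195--209.

\bibitem{fjt} N.~Fagella, X.~Jarque and J.~Taix\'es, \emph{On connectivity of Julia sets of transcendental meromorphic maps and weakly repelling fixed points}, I: Proc. London Math. Soc. \textbf{97} (2008), 599--622; II: Fund. Math. \textbf{215} (2011), 177--202.

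\bibitem{gy} N.~Goncharuk and M.~Yampolsky, \emph{Analytic linearization of conformal maps of the annulus}, Adv. Math. \textbf{409} (2022); arXiv:2004.05126.

\bibitem{konig} H.~K\"onig, \emph{Conformal conjugacies in Baker domains}, J. London Math. Soc. \textbf{59} (1999), 153--170.

\bibitem{milnor} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{qw} L.~Qiu and S.~Wu, \emph{Weakly repelling fixed points and multiply-connected wandering domains of meromorphic functions}, Sci. China Ser. A \textbf{49} (2006), 1099--1108.

\bibitem{rs} P.~J. Rippon and G.~M. Stallard, \emph{On multiply connected wandering domains of meromorphic functions}, J. London Math. Soc. \textbf{77} (2008), 405--423.

\bibitem{risler} E.~Risler, \emph{Lin\'earisation des perturbations holomorphes des rotations et applications}, M\'em. Soc. Math. Fr. \textbf{77} (1999).

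\bibitem{shi} M.~Shishikura, \emph{The connectivity of the Julia set and fixed points}, in: Complex dynamics: families and friends (D.~Schleicher, ed.), A~K~Peters, 2009, 257--276.

\end{thebibliography}

\end{document}
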